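\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\law}{\stackrel{\mathrm{law}}{=}}

\begin{document}

\begin{center}
{\Large\bf First hitting times of points for symmetric stable
L\'evy processes, without excursion theory}

\bigskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Short proofs are given of the theorems of Yano, Yano and Yor on the time
at which a symmetric stable process, or its absolute value, first hits a point,
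and on the last zero before that time.
The strong Markov property, applied to local time, replaces
It\^o's excursion measure and its harmonic transform.
\end{abstract}

\section{Introduction}

Run a Brownian motion until the time $T$ at which it first hits a point $a\ne0$,
and let $G$ be its last zero before $T$.
Then $G$ and $\Xi=T-G$ are independent, and the three times have elementary
Laplace transforms. Pitman--Yor \cite{PY99} derived such formulae
for one-dimensional diffusions from excursion theory.
Yano--Yano--Yor \cite{YYY} obtained them for the symmetric stable process $X$
of index $1<\alpha\le2$ and for $|X|$.

The purpose of this note is to prove the principal results of \cite{YYY}
more simply. Since that paper does not single out one main theorem,
we treat all of the following (numbered as in its arXiv version):
(i) the identities in law for $T$, and its Laplace transform for $|X|$
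(Theorems 5.3 and 6.1);
(ii) the Laplace transforms of $G$ and $\Xi$ for $X$ and for $|X|$
(Theorems 5.8 and 6.4), together with the independence of $G$ and $\Xi$
and the infinite divisibility of $G$ (from Proposition 3.3).
No result of \cite{YYY} is used.

The factorisation of $T$ in (i) was found in \cite{YYY} by Laplace inversion.
It also follows from the Mellin transform of $T$, which was computed by
Kuznetsov--Kyprianou--Pardo--Watson \cite{KKPW} through Lamperti representations
and more briefly by Letemplier--Simon \cite[Sec.~2.4 and 2.5]{LS}
from the fractional moments of stable laws.
Both papers cover asymmetric processes as well.
We start, like \cite{YYY} and \cite{LS}, from the ratio of resolvent densities,
but we read this ratio directly as a probability.
There is then no transform to invert and no moment or constant to compute.

The longer part of \cite{YYY} is the proof of (ii). It uses It\^o's measure,
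a harmonic transform of that measure, estimates for increments of the resolvent
density, and hitting formulae for two and three points;
the case $\alpha=2$ needs its own argument.
Later work on related quantities also goes through excursion measures;
see Vidmar \cite{V} for spectrally negative processes, and
Takeda--Yano \cite{TY} and Iba \cite{I} for general L\'evy processes.
We need none of these tools. Restarting the process at its first zero
after a fixed time gives both the independence and the law of $G$,
for $X$ and $|X|$ and all $1<\alpha\le2$ at once.

The underlying ideas are classical. That the law of a last exit time is given by
the mean of an additive functional goes back to Chung \cite{C} and
Getoor--Sharpe \cite{GS}; see Pitman--Yor \cite{PY81} for transient diffusions.
Formula \eqref{eq:key} below is an instance of this principle.
Passing from the last zero before a time to the first zero after it is
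the usual device for L\'evy's arcsine law.
The mean local time at a hitting time is also known;
see \cite[Lem.~3.5]{TY} for one point.
Our contribution is to show that these simple ideas suffice,
and we prove everything we take from them.

Section \ref{sec:prelim} fixes notation and states the standard facts we use.
Section \ref{sec:decomp} contains the main argument.
The theorems for $X$ are in Section \ref{sec:X}
and those for $|X|$ in Section \ref{sec:absX}.

\section{Preliminaries: resolvents, local times and some random variables}
\label{sec:prelim}

\subsection{Resolvent density and local times}

Throughout, $1<\alpha\le2$ and $\gamma=1/\alpha$.
Let $X=(X(t):t\ge0)$ be the canonical L\'evy process with
$E[\e^{i\theta X(t)}]=\e^{-t|\theta|^\alpha}$, with its usual filtration and
shifts $\vartheta_t$. We write $P_x$ for its law started from $x$, and $P=P_0$.
The density $p_t$ of $X(t)$ is even and continuous, and
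$p_t(x)=t^{-\gamma}p_1(t^{-\gamma}x)$. For $q>0$, Fourier inversion gives
\begin{equation}\label{eq:u}
u_q(x):=\int_0^\infty \e^{-qt}p_t(x)\,\d t
=\frac1\pi\int_0^\infty\frac{\cos x\xi}{q+\xi^\alpha}\,\d\xi
=q^{\gamma-1}u_1(q^\gamma x).
\end{equation}
As $q\downarrow0$ we have $u_q(0)\to\infty$ and, by monotone convergence,
\begin{equation}\label{eq:h}
h_q(x):=u_q(0)-u_q(x)\ \longrightarrow\
h(x):=\frac1\pi\int_0^\infty\frac{1-\cos x\xi}{\xi^\alpha}\,\d\xi
=h(1)|x|^{\alpha-1},
\end{equation}
where $0<h(1)<\infty$. In particular $u_q(x)/u_q(0)\to1$ for every $x$.

Apart from the strong Markov property, the only fact about the paths
that we quote is the existence of local times
(see \cite[Sec.~V.1]{B} or \cite[Sec.~3.6]{MR}):
{\it for each $y\in\bR$ there is a continuous non-decreasing additive functional
$L^y$ such that $\d L^y$ is carried by $\{t:X(t)=y\}$ and}
\begin{equation}\label{eq:L}
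E_x\left[\int_0^\infty \e^{-qt}\,\d L^y(t)\right]=u_q(y-x),
\qquad q>0,\ x\in\bR.
\end{equation}
We write $L=L^0$.

\subsection{Beta, $\alpha$-Cauchy and $\alpha$-Rayleigh variables}

Let $\cG_r$ be a gamma variable of index $r$, $\cB_{r,s}$ a beta variable
and $\fe$ a standard exponential variable.
Such variables are taken independent when they appear together.
The classical beta--gamma identity gives
\begin{equation}\label{eq:bg}
\cG_{1-\gamma}\law\cB_{1-\gamma,\gamma}\,\fe .
\end{equation}

The next two variables were introduced in \cite{YYY}.
The {\em $\alpha$-Cauchy variable} $\cC_\alpha$ has density proportional to
$1/(1+|x|^\alpha)$ on $\bR$. By \eqref{eq:u} and Euler's integral,
\begin{equation}\label{eq:C}
E[\e^{i\theta\cC_\alpha}]=\frac{u_1(\theta)}{u_1(0)},
\qquad u_1(0)=\frac1{\alpha\sin(\pi/\alpha)} .
\end{equation}
The function $u_1$ is the {\em Linnik density}: its Fourier transform
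is $1/(1+|\theta|^\alpha)$.

The {\em $\alpha$-Rayleigh variable} $\cR_\alpha$, with values in $(0,\infty)$,
is defined by
\begin{equation}\label{eq:R}
P(\cR_\alpha>x)=\frac{p_1(x)}{p_1(0)},\qquad x\ge0 .
\end{equation}
To see that it exists, take $S>0$ with
$E[\e^{-\lambda S}]=\e^{-\lambda^{\alpha/2}}$.
Comparing Fourier transforms gives
$p_1(x)=E[(4\pi S)^{-1/2}\e^{-x^2/(4S)}]$,
which decreases to $0$ on $[0,\infty)$.

\section{Discussions from the viewpoint of local time}
\label{sec:decomp}

To handle $X$ and $|X|$ together, let $a\in\bR$, let $b=a$ or $b=-a$, and put
\begin{equation*}
T=\inf\{t>0:X(t)\in\{a,b\}\}.
\end{equation*}
By right-continuity, $X(T)\in\{a,b\}$ when $T<\infty$.

\subsection{Local time up to the hitting time}

Set
\begin{equation*}
\varphi_q=E[\e^{-qT}]\quad(q>0),\qquad
g_q=E\left[\int_0^T\e^{-qt}\,\d L(t)\right]\quad(q\ge0).
\end{equation*}

\begin{Lem}\label{lem:T}
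The time $T$ is finite almost surely, and for $q>0$,
\begin{equation}\label{eq:phi-g}
\varphi_q=\frac{2u_q(a)}{u_q(0)+u_q(a-b)},\qquad
g_q=u_q(0)-\varphi_q u_q(a).
\end{equation}
Moreover $g_0=2h(a)-\frac12h(a-b)$, which lies in $(0,\infty)$ if $a\ne0$.
\end{Lem}

\begin{proof}
Split the integral in \eqref{eq:L} at $T$. By the strong Markov property,
\begin{equation}\label{eq:split}
u_q(y)=E\left[\int_0^T\e^{-qt}\,\d L^y(t)\right]
+E\left[\e^{-qT}u_q(y-X(T));\,T<\infty\right].
\end{equation}
For $y=a$ and $y=b$ the first term on the right vanishes.
Add these two equations. Since
$u_q(a-z)+u_q(b-z)=u_q(0)+u_q(a-b)$ for $z\in\{a,b\}$,
we get the formula for $\varphi_q$.
Taking $y=0$ gives the formula for $g_q$.

Now let $q\downarrow0$. Then $\varphi_q\to1$, so $T<\infty$ almost surely.
Also, by \eqref{eq:phi-g} and \eqref{eq:h},
\begin{equation*}
g_q=(1+\varphi_q)h_q(a)-\tfrac12\varphi_q h_q(a-b)
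\ \longrightarrow\ 2h(a)-\tfrac12h(a-b).
\end{equation*}
The limit equals $g_0$ by monotone convergence.
It is at least $h(a)$, because $h(a-b)\le h(2a)\le2h(a)$.
\end{proof}

\subsection{Decomposition at the last zero}

Suppose that $a\ne0$, and define
\begin{equation*}
G=\sup\{t\le T:X(t)=0\},\qquad \Xi=T-G .
\end{equation*}

\begin{Prop}\label{prop:key}
The times $G$ and $\Xi$ are independent, and
\begin{equation}\label{eq:GXi}
E[\e^{-qG}]=\frac{g_q}{g_0},\qquad
E[\e^{-q\Xi}]=\frac{\varphi_q\,g_0}{g_q},\qquad q>0.
\end{equation}
\end{Prop}

\begin{proof}
Fix $t\ge0$ and consider the stopping time $D=\inf\{s>t:X(s)=0\}$.
Both $G>t$ and $D<T$ say that $X$ has a zero in $(t,T)$.
On this event $X(D)=0$ and $L(D)=L(t)$, so that
\begin{equation*}
\Xi=\Xi\circ\vartheta_D,\qquad
L(T)-L(t\wedge T)=L(T)\circ\vartheta_D .
\end{equation*}
Off this event $L(T)-L(t\wedge T)=0$.
Hence the strong Markov property at $D$ gives, for bounded Borel $f$,
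\begin{align}
E[f(\Xi);\,G>t]&=P(G>t)\,E[f(\Xi)],\label{eq:indep}\\
E[L(T)-L(t\wedge T)]&=P(G>t)\,g_0 .\label{eq:key}
\end{align}
The first identity is the independence.
The second says that the measure $E[1_{\{t\le T\}}\d L(t)]$, of total mass $g_0$,
is $g_0$ times the law of $G$.
Taking Laplace transforms gives $g_q=g_0E[\e^{-qG}]$.
Finally $\varphi_q=E[\e^{-qG}]E[\e^{-q\Xi}]$ by independence.
\end{proof}

The same stopping time gives the following complement,
which is not needed for the formulae.

\begin{Prop}\label{prop:ID}
The law of $G$ is infinitely divisible.
\end{Prop}

\begin{proof}
Take $t>0$ and $D$ as above. Since $G=D+G\circ\vartheta_D$ on $\{D<T\}$,
\begin{equation*}
E[\e^{-qG}]=E[\e^{-qG};\,G\le t]+E[\e^{-qD};\,D<T]\,E[\e^{-qG}].
\end{equation*}
As $D\ge t$ and $E[\e^{-qG}]>0$, this forces $P(G\le t)>0$. Therefore
\begin{equation*}
E[\e^{-qG}]=E[\e^{-qG}\mid G\le t]\cdot\frac{1-P(D<T)}{1-E[\e^{-qD};\,D<T]} .
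\end{equation*}
The fraction is the Laplace transform of a compound geometric law,
which is infinitely divisible. The other factor lies in $[\e^{-qt},1]$.
Letting $t\downarrow0$ shows that the law of $G$ is a weak limit of
infinitely divisible laws, so it is infinitely divisible.
\end{proof}

\section{Hitting a point with $X$}
\label{sec:X}

In this section $b=a$. We write $T_a(X)$, $G_a(X)$, $\Xi_a(X)$ for
$T$, $G$, $\Xi$. Lemma \ref{lem:T} reads
\begin{equation}\label{eq:one}
\varphi_q=\frac{u_q(a)}{u_q(0)},\qquad
g_q=\frac{u_q(0)^2-u_q(a)^2}{u_q(0)},\qquad g_0=2h(a).
\end{equation}

\subsection{The law of $T_a(X)$}

\begin{Thm}[{\cite[Thm.~5.3]{YYY}}]\label{thm:T}
Let $a\in\bR$ and let $\widehat X$ be an independent copy of $X$.
Then, for $\theta\in\bR$,
\begin{equation}\label{eq:T1}
E\left[\e^{i\theta\widehat X(T_a(X))}\right]
=E\left[\e^{-|\theta|^\alpha T_a(X)}\right]
=\alpha\sin(\pi/\alpha)\,u_1(a\theta).
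\end{equation}
Moreover, with $\cR_\alpha$ and $\cB_{1-\gamma,\gamma}$ independent,
\begin{equation}\label{eq:T2}
\widehat X(T_a(X))\law|a|\,\cC_\alpha,\qquad
T_a(X)\law\frac{|a|^\alpha}{\cR_\alpha^{\alpha}\,\cB_{1-\gamma,\gamma}} .
\end{equation}
\end{Thm}

\begin{proof}
The first equality in \eqref{eq:T1} follows by conditioning on $X$.
For $q=|\theta|^\alpha>0$, \eqref{eq:one} and \eqref{eq:u} give
$\varphi_q=u_1(a\theta)/u_1(0)$. By \eqref{eq:C}, this proves \eqref{eq:T1}
and the first identity in \eqref{eq:T2}.

Put $Y=|a|^\alpha/\cR_\alpha^\alpha$.
By \eqref{eq:R} and scaling, $P(Y<t)=p_t(a)/p_t(0)$.
Since $p_t(0)$ is proportional to $t^{-\gamma}$, the probability measure
$\e^{-qt}p_t(0)\,\d t/u_q(0)$ is the law of $\cG_{1-\gamma}/q$.
Using \eqref{eq:bg}, we obtain
\begin{align*}
\varphi_q
&=\int_0^\infty\frac{p_t(a)}{p_t(0)}\cdot\frac{\e^{-qt}p_t(0)}{u_q(0)}\,\d t
=P(qY<\cG_{1-\gamma})\\
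&=P\left(qY/\cB_{1-\gamma,\gamma}<\fe\right)
=E\left[\e^{-qY/\cB_{1-\gamma,\gamma}}\right]
\end{align*}
for every $q>0$. This is the second identity in \eqref{eq:T2}.
\end{proof}

\begin{Rem}
In the arXiv version of \cite{YYY} the constant in \eqref{eq:T1} is printed as
$\sin(\pi/\alpha)/(2\pi/\alpha)$.
Setting $\theta=0$ shows that a factor $2\pi$ is missing there.
The identities \eqref{eq:T2} are not affected.
\end{Rem}

\subsection{The laws of $G_a(X)$ and $\Xi_a(X)$}

\begin{Thm}[{\cite[Prop.~3.3 and Thm.~5.8]{YYY}}]\label{thm:GX}
Let $a\ne0$. Then $G_a(X)$ and $\Xi_a(X)$ are independent,
$G_a(X)$ is infinitely divisible, and for $q>0$,
\begin{equation*}
E\left[\e^{-qG_a(X)}\right]=\frac{u_q(0)^2-u_q(a)^2}{2h(a)\,u_q(0)},\qquad
E\left[\e^{-q\Xi_a(X)}\right]=\frac{2h(a)\,u_q(a)}{u_q(0)^2-u_q(a)^2}.
\end{equation*}
\end{Thm}

\begin{proof}
Apply Propositions \ref{prop:key} and \ref{prop:ID} with the values \eqref{eq:one}.
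\end{proof}

\begin{Rem}
For $\alpha=2$ the process $X/\sqrt2$ is a standard Brownian motion,
$u_q(x)=\e^{-\sqrt q|x|}/(2\sqrt q)$ and $h(x)=|x|/2$.
With $z=\sqrt q\,|a|$, the transforms of $T$, $G$ and $\Xi$ become the familiar
$\e^{-z}$, $(1-\e^{-2z})/(2z)$ and $z/\sinh z$.
\end{Rem}

\section{Hitting a point with $|X|$}
\label{sec:absX}

Now let $a>0$ and $b=-a$. Then $T$ is the first hitting time of $a$ for $|X|$,
and $|X|$ has the same zeros as $X$. We therefore write
$T_a(|X|)$, $G_a(|X|)$, $\Xi_a(|X|)$ for $T$, $G$, $\Xi$. Put
\begin{equation*}
V_q(a)=u_q(0)^2+u_q(0)u_q(2a)-2u_q(a)^2 .
\end{equation*}
Lemma \ref{lem:T} reads
\begin{equation}\label{eq:two}
\varphi_q=\frac{2u_q(a)}{u_q(0)+u_q(2a)},\quad
g_q=\frac{V_q(a)}{u_q(0)+u_q(2a)},\quad
g_0=\frac{4h(a)-h(2a)}2 .
\end{equation}

\subsection{The law of $T_a(|X|)$}

\begin{Thm}[{\cite[Thm.~6.1]{YYY}}]
Let $X^{(1)},X^{(2)},\dots$ be independent copies of $X$, independent of $X$.
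Then, for $q>0$,
\begin{align*}
E\left[\e^{-qT_a(|X|)}\right]&=\frac{2u_q(a)}{u_q(0)+u_q(2a)}\\
&=2\sum_{n=0}^\infty(-1)^n
E\left[\e^{-q\{T_a(X)+T_{2a}(X^{(1)})+\dots+T_{2a}(X^{(n)})\}}\right].
\end{align*}
\end{Thm}

\begin{proof}
The first equality is in \eqref{eq:two}. For the second, expand in powers of
$u_q(2a)/u_q(0)\in(0,1)$ and use \eqref{eq:one} at the points $a$ and $2a$.
\end{proof}

\subsection{The laws of $G_a(|X|)$ and $\Xi_a(|X|)$}

\begin{Thm}[{\cite[Prop.~3.3 and Thm.~6.4]{YYY}}]
The times $G_a(|X|)$ and $\Xi_a(|X|)$ are independent,
$G_a(|X|)$ is infinitely divisible, and for $q>0$,
\begin{align*}
E\left[\e^{-qG_a(|X|)}\right]
&=\frac{2V_q(a)}{\{u_q(0)+u_q(2a)\}\{4h(a)-h(2a)\}},\\
E\left[\e^{-q\Xi_a(|X|)}\right]
&=\frac{u_q(a)\{4h(a)-h(2a)\}}{V_q(a)} .
\end{align*}
\end{Thm}

\begin{proof}
Apply Propositions \ref{prop:key} and \ref{prop:ID} with the values \eqref{eq:two}.
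\end{proof}

\begin{Rem}
For $\alpha=2$ and $z=\sqrt q\,a$, the three transforms are
$1/\cosh z$, $(\tanh z)/z$ and $z/\sinh z$,
as expected for reflecting Brownian motion.
\end{Rem}

\section{Appendix: The value of $h(1)$}

The proofs above use only $0<h(1)<\infty$.
The exact value comes from a standard computation.
Insert $\xi^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty s^{\alpha-1}\e^{-s\xi}\,\d s$
into \eqref{eq:h}, and note that
$\int_0^\infty(1-\cos\xi)\e^{-s\xi}\,\d\xi=1/\{s(1+s^2)\}$.
Tonelli's theorem and Euler's integral then give
\begin{equation*}
h(1)=\frac1{\pi\Gamma(\alpha)}\int_0^\infty\frac{s^{\alpha-2}}{1+s^2}\,\d s
=\frac1{2\Gamma(\alpha)\sin\frac{\pi(\alpha-1)}2}.
\end{equation*}

\end{document}
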